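\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cstar}{\ensuremath{\mathrm{C}^{*}}-}
\newcommand{\alg}{\operatorname{Alg}}
\newcommand{\lat}{\operatorname{Lat}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bh}{\mathcal{B}(\cH)}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Automatic Closure of Invariant Manifolds]
{A Short Proof of Automatic Closure for Invariant Linear Manifolds}
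\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Invariant linear manifolds, CSL algebras, triangular AF algebras}
\subjclass[2020]{Primary 47L55; Secondary 47L35, 47L40}

\begin{abstract}
Donsig, Hopenwasser and Pitts found two classes of operator algebras
whose invariant linear manifolds are all closed and singly generated.
One consists of certain weakly dense subalgebras of hyperatomic CSL
algebras. The other comes from multiplicity free nest representations, of
order type $-\bbN$, of strongly maximal triangular AF algebras. We give
short proofs of both theorems. In each case we choose a generator at the
outset, solve $Ax=y$ only approximately but with a bound on $\norm{A}$,
and sum a geometric series. For triangular AF algebras the bound is the
\cstar identity applied to a minimal diagonal projection, and no groupoid
coordinates or CSL theory are needed.
\end{abstract}
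\maketitle

By Kadison's transitivity theorem \cite{Kad}, a \cstar algebra with only
trivial closed invariant subspaces has only trivial invariant linear
manifolds. For an algebra with a larger lattice, the corresponding
question is whether each invariant linear manifold must be closed. After
work of Foia\c{s} \cite{Foi} and Davidson \cite{Dav} on invariant operator
ranges, Hopenwasser \cite{Hop01} showed that a CSL algebra has this
property exactly when its lattice is hyperatomic. Donsig, Hopenwasser and
Pitts \cite{DHP} then proved two automatic closure theorems for algebras
which need not be weakly closed, one for dense subalgebras of CSL algebras
and one for representations of triangular AF (TAF) algebras. These are
Theorems~7 and~10 of \cite{DHP}, in the numbering of the arXiv version. We
prove them here, at full strength, as Theorems~\ref{T:csl}
and~\ref{T:taf}.

The saving is greatest for TAF algebras. The proof in \cite{DHP} puts the
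representation into groupoid coordinates by a theorem of Orr and Peters
\cite{OP}. It then uses an embedding lemma of Donsig for digraph algebras
to build an invertible element carrying a basis vector to a prescribed
vector. Finally, it passes from singly generated manifolds to arbitrary
ones through the theory of hyperatomic lattices. We replace all of this by
the observation that, for a basis vector $e$, there are diagonal
projections $p_n$ with
\[
 \pi(p_n)x\to\langle x,e\rangle e
 \quad\text{and}\quad
 \norm{ap_n}\to\norm{\pi(a)e}
\]
for every vector $x$ and every element $a$ of the algebra. The proof of
Theorem~\ref{T:taf} needs only this and Lemma~\ref{L:ball} below, and can
be read independently of Section~1.

The individual ingredients are not new. Lemma~\ref{L:ball} is the
iteration used in the open mapping theorem and in Kadison's theorem;
Rosenthal and Troitsky \cite[Proposition~2.3]{RT} record it as a test for
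strictly cyclic vectors. The second limit above is an elementary case of
the excision of pure states \cite{AAP}. Atoms of the diagonal in nest
representations are studied in \cite{HPP}, and are obtained from
decreasing sequences of diagonal matrix units in
\cite[proof of Theorem~2.3]{KP}. Closest in spirit is the work of Davidson
and Katsoulis \cite{DK}, who obtain algebraically irreducible
representations of limit algebras from the GNS construction; see also
\cite{Kat}. In Section~1 we keep two devices from \cite{DHP}, the product
$ZYW$ and the estimate for operators with orthogonal ranges. We do without
Kadison's theorem, the reduction to one generating atom, and the
independence of the generating atoms.

Hilbert spaces are separable, as in \cite{DHP}, and closed subspaces are
identified with their projections. We write $\{\cA x\}$ for the orbit
$\{Ax:A\in\cA\}$ and $[\cA x]$ for its closure. An invariant manifold is
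\emph{singly generated} if it is an orbit. The operator
$z\mapsto\langle z,y\rangle x$ is denoted $xy^*$. Beyond elementary
functional analysis we use only Kaplansky's density theorem \cite{Kap}:
the unit ball of a \cstar algebra of operators is strongly dense in the
unit ball of its weak closure, and likewise for the self-adjoint parts.

Given a bounded representation $\pi$ of a Banach algebra $\cA$ on $\cH$
and a vector $x$, put
\[
 K(x)=\overline{\{\pi(a)x : a\in\cA,\ \norm{a}\le 1\}}.
\]
This is a closed convex set. The norm here is that of $\cA$, and
$\pi(\cA)$ need not be closed.

\begin{lemma}\label{L:ball}
Let $\cM$ be a linear manifold invariant under $\pi(\cA)$, let $x\in\cM$,
and let $r>0$. If $K(x)$ contains every $y\in\overline{\cM}$ with
$\norm{y}\le r$, then $\{\pi(\cA)x\}=\cM=\overline{\cM}$.
\end{lemma}

\begin{proof}
For $y\in\overline{\cM}$ there is $a_0\in\cA$ with
$\norm{a_0}\le\norm{y}/r$ and $\norm{y-\pi(a_0)x}\le\norm{y}/2$. The
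remainder lies in $\overline{\cM}$, so we may repeat this step. We obtain
$a_n\in\cA$ with $\norm{a_n}\le 2^{-n}\norm{y}/r$ and
$y=\pi(\sum_n a_n)x$. Thus
$\overline{\cM}\subseteq\{\pi(\cA)x\}\subseteq\cM$.
\end{proof}

\section{CSL algebras}

Let $\cL$ be a CSL: a lattice of commuting projections on $\cH$ which is
strongly closed and contains $0$ and $I$.

\begin{definition}
An \emph{atom} of $\cL$ is a difference $E=Q-P$, with $P<Q$ in $\cL$, such
that $LE\in\{0,E\}$ for all $L\in\cL$. The least element of $\cL$
dominating $E$ is written $\widehat E$. The lattice is \emph{hyperatomic}
if each of its non-zero elements has the form
$\widehat E_1\vee\dots\vee\widehat E_k$ for some atoms $E_1,\dots,E_k$.
\end{definition}

Distinct atoms are orthogonal. If $E$ is an atom and $L\in\cL$, then
either $EL=0$ or $L^\perp\widehat E=0$. Hence
\begin{equation}\label{E:column}
 \widehat E\,\bh\,E\subseteq\alg\cL .
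\end{equation}
The following facts are known (see \cite{Hop01,DHP}); we include a proof
to keep the note self-contained.

\begin{lemma}\label{L:atoms}
A CSL $\cL$ is hyperatomic if, and only if, every increasing sequence in
$\cL$ stabilizes. In that case the atoms of $\cL$ sum to $I$, and
$\lat\alg\cL=\cL$.
\end{lemma}

\begin{proof}
If $L_n$ increases to $\widehat E_1\vee\dots\vee\widehat E_k$, then for
large $n$ we have $L_nE_i\ne0$, and so $L_n\ge\widehat E_i$, for all $i$.
Thus a hyperatomic lattice satisfies the chain condition.

Now assume the chain condition. Given $z\ne0$, take $P\in\cL$ maximal with
$Pz\ne z$, and let $Q$ be the least element of $\cL$ with $Q\ge P$ and
$Qz=z$. Nothing in $\cL$ lies strictly between $P$ and $Q$, so
$P+L(Q-P)=P\vee(L\wedge Q)$ is $P$ or $Q$ for each $L\in\cL$. Thus $Q-P$
is an atom which does not annihilate $z$. It follows that the atoms sum
to~$I$.

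Any $R\in\lat\alg\cL$ commutes with each atom $E$, and \eqref{E:column}
gives $R\ge\widehat E$ whenever $RE\ne0$. So $R$ is the join of these
$\widehat E$, and by the chain condition finitely many of them suffice.
Hence $\lat\alg\cL=\cL$ and $\cL$ is hyperatomic.
\end{proof}

\begin{theorem}\label{T:csl}
Let $\cA$ be a norm closed, weakly dense subalgebra of $\alg\cL$, where
$\cL$ is a hyperatomic CSL. Suppose that, whenever $E$ and $F$ are atoms,
$F\cA E$ is contained in $\cA$ and $E\cA E$ is a \cstar algebra. Then the
linear manifolds invariant under $\cA$ are exactly the ranges of the
projections in $\cL$, and each is singly generated. Moreover,
$\{\cA z\}=\{\alg\cL\,z\}$ for all $z\in\cH$.
\end{theorem}

\begin{proof}
Let $\cM\ne0$ be invariant under $\cA$. By weak density and
Lemma~\ref{L:atoms}, the projection $P$ onto $\overline{\cM}$ lies in
$\cL$; say $P=\widehat E_1\vee\dots\vee\widehat E_k$. The conditions
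$\norm{E_ix}>2$, $1\le i\le k$, define a non-empty open subset of $P\cH$,
so some $x\in\cM$ satisfies them. We claim that $K(x)$ contains the unit
ball of $\widehat E\cH$ for each $E=E_i$.

First let $y\in F\cH$, where $F\le\widehat E$ is an atom. By
\eqref{E:column} and weak density, $F\cA E\ne0$. Pick $Y\in F\cA E$ of
norm one, and $u\in E\cH$ with $\norm{u}\le2$ and $\norm{Yu}=1$. Put
\[
 W=\norm{Ex}^{-2}\,u(Ex)^*,\qquad Z=y(Yu)^* .
\]
Then $\norm{W}\le1$, $\norm{Z}=\norm{y}$ and $ZYWx=y$. By \eqref{E:column}
again, $W$ and $Z$ lie in the weak closures of the \cstar algebras
$E\cA E$ and $F\cA F$, respectively. Approximating them by Kaplansky's
theorem, we find operators $A\in F\cA E$ with $\norm{A}\le\norm{y}$ and
$Ax$ arbitrarily close to $y$.

Next let $y=y_1+\dots+y_m$, where the $y_j$ belong to distinct atoms under
$\widehat E$. The corresponding operators $A_j$ have orthogonal ranges, so
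\[
 \norm{A_1+\dots+A_m}^2\le\sum_j\norm{A_j}^2\le\norm{y}^2 .
\]
Thus $y\in K(x)$ if $\norm{y}\le1$. Such sums are dense in $\widehat E\cH$
by Lemma~\ref{L:atoms}, and the claim follows.

Any $y$ in the unit ball of $P\cH$ is the sum of the $k$ vectors
$\widehat E_i\widehat E_{i-1}^{\perp}\cdots\widehat E_1^{\perp}y$, each of
which lies in $K(x)$. By convexity $y/k\in K(x)$, and Lemma~\ref{L:ball}
gives $\cM=\{\cA x\}=P\cH$. In particular every orbit $\{\cA z\}$ is
closed, so by weak density it equals $\{\alg\cL\,z\}$.
\end{proof}

Since we have not used the characterization of hyperatomic lattices in
\cite[Theorem~4]{DHP}, we can deduce it. The equivalence of (1) and (2)
below is due to Hopenwasser \cite{Hop01}, and that of (1) and (4)
essentially to Froelich \cite{Fro}.

\begin{corollary}
For a CSL $\cL$, the following are equivalent, where invariance and orbits
refer to $\alg\cL$.
\begin{enumerate}
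\item $\cL$ is hyperatomic.
\item All invariant linear manifolds are closed.
\item All orbits are closed.
\item The range of each projection in $\cL$ is an orbit.
\item All invariant linear manifolds are orbits.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{T:csl} with $\cA=\alg\cL$ shows that (1) implies (2) and (5).
Trivially (2) implies (3), and (5) implies (4).

($3\Rightarrow4$) As $\cH$ is separable, a masa containing $\cL$ has a
cyclic vector $\xi$. This masa lies in $\alg\cL$, so for $P\in\cL$ the
orbit of $P\xi$ is dense in $P\cH$, and hence equal to it.

($4\Rightarrow1$) Let $L_n$ increase to $P$ in $\cL$, and let $P\cH$ be
the orbit of $x$. By the open mapping theorem there is $c>0$ such that
each unit vector in $P\cH$ is $Tx$ for some $T\in\alg\cL$ with
$\norm{T}\le c$. If $L_n\ne P$, a unit vector in $(P-L_n)\cH$ gives
$1=\norm{L_n^\perp Tx}\le c\norm{L_n^\perp x}$. Since $L_n^\perp x\to0$,
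the sequence stabilizes, and Lemma~\ref{L:atoms} applies.
\end{proof}

\section{TAF algebras}

A masa $\cD$ in an AF \cstar algebra $\cC$ is \emph{canonical} if there
are increasing finite dimensional \cstar subalgebras $\cC_n$, with masas
$\cD_n=\cD\cap\cC_n$, such that
\[
 \cC=\overline{\textstyle\bigcup_n\cC_n},\qquad
 \cD=\overline{\textstyle\bigcup_n\cD_n},
\]
and the partial isometries in $\cC_n$ which normalize $\cD_n$ also
normalize $\cD_{n+1}$; see \cite{Pow}. This is the standard definition,
and the one behind the AF groupoid coordinates of \cite{DHP}. (A wider one
is treated at the end of the section.) A norm closed subalgebra
$\cA\subseteq\cC$ is a \emph{TAF algebra} if $\cD=\cA\cap\cA^*$ is a
canonical masa, and it is \emph{strongly maximal} if $\cA+\cA^*$ is dense
in $\cC$.

As in \cite{DHP}, a representation of $\cA$ means the restriction of a
$*$-representation $\pi$ of $\cC$. It is \emph{masa preserving} if the
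weak closure of $\pi(\cD)$ is a masa in $\bh$. It is \emph{multiplicity
free of order type $-\bbN$} if $\cH$ has an orthonormal basis
$e_{-1},e_{-2},\dots$ such that the non-zero elements of $\lat\pi(\cA)$
are the subspaces
\[
 \cH_j=\overline{\operatorname{span}}\{e_i:i\le j\},\qquad j=-1,-2,\dots.
\]

\begin{theorem}\label{T:taf}
Let $\pi$ be a masa preserving representation of a strongly maximal TAF
algebra $\cA$ which is multiplicity free of order type $-\bbN$. Then all
linear manifolds invariant under $\pi(\cA)$ are closed and singly
generated.
\end{theorem}

\begin{proof}
Let $\cM\ne0$ be invariant, with closure $\cH_j$. Write $e=e_j$ and choose
$x\in\cM$ with $\langle x,e\rangle=1$. The invariant subspace
$[\pi(\cA)e]\subseteq\cH_j$ contains $[\pi(\cD)e]$, and hence $e$, so it
equals $\cH_j$. By Lemma~\ref{L:ball} it is therefore enough to show that
\begin{equation}\label{E:goal}
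 \pi(a)e\in K(x)\quad\text{whenever $a\in\cA$ and $\norm{\pi(a)e}<1$.}
\end{equation}

The projection $ee^*$ is a difference of two projections which reduce
$\pi(\cD)$. It thus commutes with, and so belongs to, the masa
$\fM=\overline{\pi(\cD)}^{\,\mathrm{wot}}$. For all large $n$, then,
exactly one minimal projection $p_n$ of $\cD_n$ satisfies $\pi(p_n)e=e$.
The $p_n$ decrease; let $Q$ be the strong limit of $\pi(p_n)$. From
$\cD_np_n=\bbC p_n$ we get $\pi(\cD_n)Q=\bbC Q$, and hence $\fM Q=\bbC Q$.
In particular $ee^*=ee^*Q$ is a multiple of $Q$. So $Q=ee^*$, and
$\pi(p_n)x\to e$.

Since $\cD_n$ is a masa in $\cC_n$, we have $p_n\cC_np_n=\bbC p_n$. For
$c\in\cC_n$, evaluating the vector state at $e$ identifies the scalar:
\[
 p_nc^*cp_n=\norm{\pi(c)e}^2p_n,
 \quad\text{and so}\quad
 \norm{cp_n}=\norm{\pi(c)e}.
\]
By density, $\norm{cp_n}\to\norm{\pi(c)e}$ for every $c\in\cC$.

If $a$ is as in \eqref{E:goal}, it follows that $ap_n$ is eventually in
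the unit ball of $\cA$, while $\pi(ap_n)x\to\pi(a)e$. This proves
\eqref{E:goal}.
\end{proof}

This completes the proofs of the two theorems. Triangularity and strong
maximality played no part in the last one, which is valid for any closed
algebra between $\cD$ and $\cC$.

We finish with a complement. The wording of the definition in \cite{DHP}
asks of a canonical masa only that its normalizing partial isometries have
dense span. Taken literally, this admits masas which are not canonical in
the standard sense \cite[Theorem~4.1]{KW}. Theorem~\ref{T:taf} holds under
that reading too. In fact, if strong maximality is used, no assumption on
the diagonal or on $\cC$ is needed. One replaces the $p_n$ by resolvents
which peak at $e$, a familiar device from the theory of uniform algebras
\cite{Gam}.

\begin{proposition}
Let $\cA$ be a closed subalgebra of any \cstar algebra $\cC$, with
$\cA+\cA^*$ dense in $\cC$. If $\pi$ is a $*$-representation of $\cC$
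whose restriction to $\cA$ is multiplicity free of order type $-\bbN$,
then the conclusion of Theorem~\ref{T:taf} holds.
\end{proposition}

\begin{proof}
Take $\cM$, $e=e_j$ and $x$ as before, and put $w=x-e$, so that
$w\perp e$. Adjoin a unit to get $\cA^+\subseteq\cC^+$. The state
$\omega(c)=\langle\pi(c)e,e\rangle$ is multiplicative on $\cA^+$, because
$\cH_j$ and $\cH_{j-1}$ are invariant. As $\lat\pi(\cA)$ is a nest,
$\pi(\cC)$ is irreducible. So $\omega$ does not vanish on $\cC$, nor
therefore on $\cA$, and $[\pi(\cA)e]=\cH_j$. Once more it suffices to
prove \eqref{E:goal}.

Let $a\in\cA$ and $\norm{\pi(a)e}<r<1$. Kaplansky's theorem, applied to
$(\pi(a)e)e^*$ and $I-ee^*$, gives $c_n\in\cC$ with $\norm{c_n}\le r$ and
self-adjoint $s_n\in\cC$ such that the vectors $\pi(a-c_n)e$,
$\pi(s_n)e$ and $\pi(s_n)w-w$ have norm at most $1/n$. Put
\[
 h_n=n\bigl((a-c_n)^*(a-c_n)+s_n^2\bigr),
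\]
so that $0\le\omega(h_n)\le2/n$. Approximating $h_n$ by the real part of
an element of $\cA$ and adding a scalar, we find $b_n\in\cA^+$ with
$\re b_n\ge1+h_n$ and $\omega(b_n)\to1$. Since $\norm{1-tb_n}<1$ for small
$t>0$, the element $b_n$ has an inverse $u_n\in\cA^+$. Now
\[
 u_n^*(1+h_n)u_n\le u_n^*(\re b_n)u_n=\re u_n,
 \quad\text{and likewise}\quad
 u_n(1+h_n)u_n^*\le\re u_n .
\]
Hence $\norm{u_n}\le1$, and $\norm{(a-c_n)u_n}$ and $\norm{u_ns_n}$ are at
most $n^{-1/2}$. Consequently $\norm{au_n}\le r+n^{-1/2}$ and
$\pi(u_n)w\to0$. Also $\omega(u_n)=\omega(b_n)^{-1}\to1$, which for
contractions forces $\pi(u_n)e\to e$. Thus $au_n$ is eventually in the
unit ball of $\cA$, and $\pi(au_n)x\to\pi(a)e$.
\end{proof}

\end{document}
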